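# Loop model with mixed boundary conditions, interpolation in the boundary parameter and the sum rule

Claude

*Autonomous unpublished manuscript*

**Abstract.** A short proof is given of Zinn-Justin's theorem on the one-boundary Temperley–Lieb loop model. The minimal degree solution of the $q$KZ equation is constructed for generic $q$ by Lagrange interpolation in the boundary parameter, starting from the solution one size smaller. At loop weight 1, the same interpolation shows that its components sum to a product of two symplectic characters. The number of Horizontally and Vertically Symmetric Alternating Sign Matrices of size $2L+3$ and the refined sum rule are recovered.

## 1. Introduction

Since the observations of [1,2], ground states of Temperley–Lieb Hamiltonians at loop weight 1 have been known to produce numbers of Alternating Sign Matrices. For the mixed boundary conditions of [3], the basic result is due to Zinn-Justin [4]. Using the inhomogeneous approach of [5], he described a Laurent polynomial solution of a $q$KZ system. He deduced that the normalized ground state in size $L$ sums to the number of Horizontally and Vertically Symmetric Alternating Sign Matrices (HVSASMs) of size $2L+3$.

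The known argument has two stages. The first is to show that an overdetermined linear system has a solution. In [4] the candidate is identified, but its consistency is left to an analogy with related models. De Gier and Pyatov [6] reduced the system to truncation conditions on one function by means of factorized Hecke algebra elements. Shigechi [7] constructed solutions from non-symmetric Koornwinder polynomials, relying on Kasatani's analysis [8] of the double affine Hecke algebra at special parameters. The second stage is to derive a recurrence $L\to L-2$, compute its prefactor, and interpolate in a spectral parameter.

We replace both stages with one interpolation in the *boundary* parameter. For $L$ special values of this parameter, the solution should reduce to the one of size $L-1$, and we define it by Lagrange's formula from these values. Its degree turns out to be at most $L/2$, so the equations need only be tested at the nodes. The sum rule is tested at the same nodes.

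Reductions $L\to L-1$ at a boundary are not new. De Gier, Ponsaing and Shigechi [9] use them for the two-boundary model at $q^3=1$. Cantini [10] uses recurrences and interpolation in a spectral parameter to obtain one component of the two-boundary solution. The contribution here is to turn the boundary reduction into a definition of the whole vector, which proves existence and the sum rule together.

Sect. 2 recalls the model. In Sect. 3 we construct the solution and prove its uniqueness (Theorem 1). Sect. 4 derives the sum rule and its refinement (Theorem 2), and Sect. 5 contains some comments. No result of [4] or [6–10] is assumed.

## 2. Definition of the model

A *link pattern* of size $L$ is a set of disjoint non-crossing arches on the points $1,\dots,L$, with no unpaired point under an arch. Unpaired points are regarded as attached to the right boundary. Let $V_L$ be the vector space with the link patterns as basis. We write $|\pi|$ for the number of arches of $\pi$, and $\varnothing$ for the pattern without arches.

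Fix $q\neq0,1$ and put $\tau=-q-q^{-1}$. The one-boundary Temperley–Lieb algebra acts on $V_L$ as follows.

- For $1\le i<L$, the operator $e_i$ multiplies $\pi$ by $\tau$ if $(i,i+1)$ is an arch. Otherwise it creates this arch and joins the former partners of $i$ and $i+1$. If there is only one such partner, it becomes unpaired. If there is none, nothing else changes.
- The operator $f$ erases the arch ending at $L$, if there is one, and otherwise fixes $\pi$.

The usual relations hold: $e_i^2=\tau e_i$, $e_ie_{i\pm1}e_i=e_i$, $f^2=f$, $e_{L-1}fe_{L-1}=e_{L-1}$, and non-adjacent generators commute.

Let $\iota:V_{L-1}\to V_L$ append an unpaired point, and let $f'$ denote the boundary generator on $V_{L-1}$. The rules above give
$$
e_i\iota=\iota e_i\quad(i\le L-2),\qquad f\iota=\iota,\qquad fe_{L-1}\iota=\iota f'. \tag{2.1}
$$

The model has a boundary parameter $\zeta$, which enters only through
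$$
b=\zeta/q+q^2/\zeta=\beta(\zeta/q^2),\qquad\text{where }\ \beta(z)=qz+1/z .
$$
In this notation the bulk and boundary matrices of [4] are
$$
\check R_i(z)=\frac{(qz-1/q)+(z-1)e_i}{q-z/q},\qquad
K(z)=f+\frac{b-\beta(1/z)}{b-\beta(z)}\,(1-f). \tag{2.2}
$$
We shall use the classical unitarity and Yang–Baxter equations [11]:
$$
\check R_i(z)\check R_i(1/z)=1,\qquad
\check R_i(z)\check R_{i+1}(zw)\check R_i(w)=\check R_{i+1}(w)\check R_i(zw)\check R_{i+1}(z).
$$
For $i<L$, let $t_i$ exchange the variables $z_i$ and $z_{i+1}$. These equations say that the operators
$$
T_i=\check R_i(z_i/z_{i+1})\,t_i
$$
generate an action of the symmetric group $\mathfrak S_L$ on $V_L$-valued rational functions of $z_1,\dots,z_L$.

## 3. $q$KZ equation and its solution by interpolation

### 3.1. The equations

Let $t_L$ be the substitution $z_L\to1/z_L$. The $q$KZ system with shift $s=q^3$, for a vector $\Psi=\sum_\pi\Psi_\pi\,\pi$, is
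$$
\check R_i(z_{i+1}/z_i)\Psi=t_i\Psi\qquad(1\le i<L), \tag{a}
$$
$$
K(z_L)\Psi=t_L\Psi, \tag{b}
$$
$$
\Psi(z_1,z_2,\dots,z_L)=\Psi\big(1/(q^3z_1),z_2,\dots,z_L\big). \tag{c}
$$
Eq. (a) means $T_i\Psi=\Psi$. By (2.2), Eqs. (a) and (b) can also be written
$$
(e_i-\tau)\Psi=D_i\Psi,\qquad D_i=\frac{qz_i-q^{-1}z_{i+1}}{z_{i+1}-z_i}\,(t_i-1), \tag{3.1}
$$
$$
(f-1)\Psi=D_L\Psi,\qquad D_L=\frac{\beta(z_L)-b}{(1-q)(1/z_L-z_L)}\,(t_L-1). \tag{3.2}
$$

### 3.2. The minimal degree solution

Define
$$
p(z,w)=\frac{(q^2z-w)(qzw-1)}{q^3zw}=z+\frac1{q^3z}-\frac w{q^2}-\frac1{qw},
\qquad P_L=\prod_{1\le i<j\le L}p(z_i,z_j).
$$

**Theorem 1.** *The system (a), (b), (c) has a solution $\Psi_L$ whose component at $\varnothing$ is $P_L$. Its component at $\pi$ is a polynomial in $b$ of degree at most $|\pi|$, and a Laurent polynomial in $z_1,\dots,z_L$ whose monomials $z_1^{m_1}\cdots z_L^{m_L}$ satisfy*
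$$
\max_i|m_i|\le L-1,\qquad \sum_i|m_i|\le L(L-1)/2. \tag{3.3}
$$
*All components are obtained from $P_L$ by the recursion (3.4) below. If $q^4\ne1$, then for each $\zeta$, every Laurent polynomial solution of degree width at most $2(L-1)$ in each variable is a constant multiple of $\Psi_L$.*

Here the width is the highest exponent minus the lowest. Since $P_L$ attains the bounds (3.3) in both directions, $\Psi_L$ is centered, of total width $L(L-1)$ and of width $2(L-1)$ in each variable. Theorem 1 thus contains the claim of [4, Sect. 3.2], where $q$ is generic, and it applies directly at $q=e^{\pm2i\pi/3}$.

We first make precise the familiar fact [4,6] that one component determines the others. For $\pi\ne\varnothing$, let $\ell(\pi)\ge2$ be its last paired point. Write $\pi'\prec\pi$ if $|\pi'|<|\pi|$, or if $|\pi'|=|\pi|$ and $\ell(\pi')>\ell(\pi)$.

**Lemma 1.** *Let $\pi\ne\varnothing$ and $i=\ell(\pi)$. Put $\sigma=e_i\pi$ if $i<L$, and $\sigma=f\pi$ if $i=L$. Then $\sigma\prec\pi$, and the $\sigma$-component of (3.1), respectively (3.2), reads*
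$$
\Psi_\pi=D_i\Psi_\sigma-\sum_{\pi'}\Psi_{\pi'}\quad(i<L),\qquad\qquad
\Psi_\pi=D_L\Psi_\sigma\quad(i=L), \tag{3.4}
$$
*where the sum runs over certain patterns $\pi'\prec\pi$.*

*Proof.* Let $(j,i)$ be the arch of $\pi$ ending at $i$. In $\sigma$ this arch is erased if $i=L$, and replaced by $(i,i+1)$ if $i<L$. Hence $\sigma\prec\pi$. In both cases $j$ is the last unpaired point of $\sigma$ to the left of $i$, so $\sigma$ and $i$ determine $\pi$. For $i=L$, this shows that the only preimages of $\sigma$ under $f$ are $\sigma$ and $\pi$.

For $i<L$, suppose $e_i\pi'=\sigma$. The operator $e_i$ never lowers the number of arches, and it raises it when $i$ and $i+1$ are both unpaired. So either $|\pi'|<|\pi|$, or $|\pi'|=|\pi|$ and $\ell(\pi')\ge i$. In the latter case, $\ell(\pi')=i$ forces $\pi'=\pi$. ∎

The $\varnothing$-component of (a) is $(q^2z_{i+1}-z_i)\Psi_\varnothing=(q^2z_i-z_{i+1})\,t_i\Psi_\varnothing$, and $P_L$ satisfies the same equation. Therefore
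$$
\text{(a) implies that }\Psi_\varnothing/P_L\text{ is symmetric in }z_1,\dots,z_L. \tag{3.5}
$$

*Proof of uniqueness.* Let $\Psi$ be a Laurent polynomial solution of the stated width, and let $G=\Psi_\varnothing/P_L$. By (3.5) and (c), $G$ is symmetric and invariant under each substitution $z_i\to1/(q^3z_i)$. Its possible poles in $(\mathbb C^*)^L$ are the hypersurfaces $z_j=q^2z_i$ and $qz_iz_j=1$, with $i<j$. The symmetries carry each of these to $z_1=q^2z_2$, which is not in the list when $q^4\ne1$.

So $G$ is a Laurent polynomial. The width bound makes it a multiple of a monomial, and invariance makes it constant. By Lemma 1, this constant determines $\Psi$. ∎

### 3.3. Adding a point at the boundary

Existence rests on the following computation.

**Lemma 2.** *Let $F(z)$, with values in $V_{L-1}$, satisfy (b) in the variable $z$ with boundary parameter $b'=\beta(qw)$. Then*
$$
\Phi(z)=p(z,w)\,\check R_{L-1}(w/z)\,\iota F(z)
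$$
*satisfies (b) in the variable $z$ with boundary parameter $b=\beta(w)$.*

*Proof.* Put $u=\beta(z)$, $\bar u=\beta(1/z)$ and $e=e_{L-1}$. Call a function *even* if it is invariant under $z\to1/z$. By (2.2), a vector satisfies (b) exactly when it has the form $X+(b-u)Y$, with $X$ and $Y$ even, $fX=X$ and $fY=0$.

Accordingly, write $F=X+(b'-u)Y$ with $X,Y$ even, $f'X=X$ and $f'Y=0$. By (2.1), $e\iota Y=efe\iota Y=e\iota f'Y=0$. Moreover,
$$
q^2p(z,w)\check R_{L-1}(w/z)=\Big(1-\frac1{qzw}\Big)\big(q^2w-z+q(w-z)e\big)=(b'-\bar u)+(b-u)e .
$$
It follows that
$$
q^2\Phi=\Big[(b+b'-u-\bar u)\,\iota X+(b'-u)(b'-\bar u)\,\iota Y\Big]+(b-u)\,(e-1)\iota X .
$$
The bracket is even and fixed by $f$. The vector $(e-1)\iota X$ is even, and $f(e-1)\iota X=\iota f'X-\iota X=0$. So $\Phi$ has the required form. ∎

### 3.4. Construction of the solution

We treat $b$ as an indeterminate and set $b_k=\beta(z_k)$. In size 1, take the constant vector with component 1. For $L\ge2$, assume that $\Psi_{L-1}(z_1,\dots,z_{L-1};b)$ has been constructed, and put
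$$
\Phi^{(L)}=\prod_{j<L}p(z_j,z_L)\ \iota\,\Psi_{L-1}\big(z_1,\dots,z_{L-1};\beta(qz_L)\big),
\qquad \Phi^{(k)}=T_k\Phi^{(k+1)}\quad(k<L). \tag{3.6}
$$
Define $\Psi=\Psi_L$ by
$$
\boxed{\ \Psi_L=\sum_{k=1}^L\Phi^{(k)}\prod_{j\ne k}\frac{b-b_j}{b_k-b_j}\ } \tag{3.7}
$$
This is a polynomial in $b$ of degree less than $L$, with coefficients rational in the $z_i$. Its value at $b=b_k$ is $\Phi^{(k)}$.

*Step 1: Eq. (a).* By induction, the term $k=L$ of (3.7) is fixed by $T_1,\dots,T_{L-2}$. The $k$-th term is its image under $T_kT_{k+1}\cdots T_{L-1}$. These elements represent the cosets $\mathfrak S_L/\mathfrak S_{L-1}$, so the sum is $\mathfrak S_L$-invariant.

*Step 2: the component at $\varnothing$.* By (3.6), $\Psi_\varnothing/P_L$ equals 1 at $b=b_L$. By (3.5) it then equals 1 at every $b_k$. Its degree in $b$ is less than $L$, so $\Psi_\varnothing=P_L$.

*Step 3: Eq. (b) at the nodes.* Consider $E=(f-1)\Psi-D_L\Psi$, a polynomial in $b$. It vanishes at $b=b_L$, because $f\Phi^{(L)}=\Phi^{(L)}$ and $D_L$ has the prefactor $b_L-b$.

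For $k<L$, the substitution $b=b_k$ commutes with $t_L$. So $E$ vanishes at $b_k$ if $\Phi^{(k)}$ satisfies (b) with parameter $b_k$. For $k=L-1$ this is Lemma 2 with $z=z_L$ and $w=z_{L-1}$, since
$$
\Phi^{(L-1)}=\prod_{j\le L-2}p(z_j,w)\cdot p(z,w)\,\check R_{L-1}(w/z)\,\iota\,\Psi_{L-1}\big(z_1,\dots,z_{L-2},z;\beta(qw)\big).
$$
For $k\le L-2$, apply $T_k$ to the equation for $\Phi^{(k+1)}$. This operator commutes with $f$, with $t_L$ and with functions of $z_L$, and it changes $b_{k+1}$ into $b_k$. Hence $E$ vanishes at all $L$ nodes.

*Step 4: Eq. (b) for all $b$.* We have $\deg_b(f-1)\Psi<L$, and $D_L$ raises the degree in $b$ by at most one. Step 3 therefore gives, for every pattern $\sigma$,
$$
\deg_b\Psi_\sigma\le L-2\quad\Longrightarrow\quad E_\sigma=0. \tag{3.8}
$$
We prove $\deg_b\Psi_\pi\le|\pi|$ by induction along $\prec$, starting from Step 2.

- If $i=\ell(\pi)<L$, the first formula of (3.4) holds by Step 1. It gives the bound, because $D_i$ does not involve $b$.
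- If $\ell(\pi)=L$, then $\sigma=f\pi$ has $\deg_b\Psi_\sigma\le|\pi|-1\le L-2$. By (3.8) we get $E_\sigma=0$, that is, $\Psi_\pi=D_L\Psi_\sigma$. This again gives the bound.

For $L\ge3$ every pattern has at most $\lfloor L/2\rfloor\le L-2$ arches, so (3.8) yields $E=0$.

For $L=2$ we have just found the two components:
$$
\Psi_\varnothing=p(z_1,z_2),\qquad \Psi_{(1,2)}=D_2\,p(z_1,z_2)=q^{-2}(b-b_2).
$$
The coefficient of $b$ is constant, hence killed by $D_2$. So $\deg_bE<2$, and again $E=0$.

*Step 5: polynomiality and Eq. (c).* Now that (a) and (b) hold, (3.4) produces all components from $P_L$ using only $D_2,\dots,D_L$. These operators do not involve $z_1$, and $P_L$ is invariant under $z_1\to1/(q^3z_1)$. This proves (c).

Finally, summing a geometric progression shows that $D_i$ sends a monomial $z^m$ to a Laurent polynomial whose exponents lie on the segment joining those of $z^m$ and $t_iz^m$. The region (3.3) is convex, is stable under all $t_i$, and contains the exponents of $P_L$. It therefore contains the exponents of every component. This completes the proof of Theorem 1. ∎

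## 4. Sum rule at loop weight 1

### 4.1. The ground state

From now on $q=e^{\pm2i\pi/3}$, so that $\tau=1$ and $b=q^2(\zeta+\zeta^{-1})$. The Hamiltonian is
$$
H=\sum_{i=1}^{L-1}e_i+af,\qquad a=\frac3{\zeta+1+\zeta^{-1}} .
$$
Evaluate (3.1), (3.2) and the $z_1$-derivative of (c) at $z_1=\dots=z_L=1$. Since $a(1+q-b)/(1-q)=q-q^{-1}$, we obtain at this point
$$
(e_i-1)\Psi=(q-q^{-1})\Big(\frac{\partial\Psi}{\partial z_i}-\frac{\partial\Psi}{\partial z_{i+1}}\Big),\qquad
a(f-1)\Psi=(q-q^{-1})\frac{\partial\Psi}{\partial z_L},\qquad
\frac{\partial\Psi}{\partial z_1}=0 .
$$
The sum telescopes to $H\Psi=(L-1+a)\Psi$.

For $a>0$, the matrix $H/(L-1+a)$ is stochastic. By Lemma 1, the state $\varnothing$ is accessible from every state, so the stationary distribution is unique. Thus $L-1+a$ is the largest eigenvalue of $H$, and $\Psi_L(1,\dots,1)$ spans its eigenspace.

As in [4], we normalize the ground state $\psi$ by $\psi_\varnothing=a^{\lfloor L/2\rfloor}$. Since $p(1,1)=3$,
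$$
\psi=3^{-L(L-1)/2}\,a^{\lfloor L/2\rfloor}\,\Psi_L(1,\dots,1). \tag{4.1}
$$

### 4.2. Sum of the components

Let $h_j=j+\lceil j/2\rceil-1$, so that $h_1,h_2,\ldots=1,2,4,5,7,\dots$ are the positive integers not divisible by 3. Consider the symplectic character
$$
\chi_n(z_1,\dots,z_n)=\frac{\det\big(z_i^{h_j}-z_i^{-h_j}\big)_{1\le i,j\le n}}{\det\big(z_i^{j}-z_i^{-j}\big)_{1\le i,j\le n}} .
$$

**Theorem 2.** *The sum $Z_L$ of the components of $\Psi_L$ is*
$$
Z_L=\chi_L(z_1,\dots,z_L)\,\chi_{L+1}(z_1,\dots,z_L,\zeta). \tag{4.2}
$$
*Consequently, the sum of the components of $\psi$ is*
$$
A_L(a)=3^{-L(L-1)/2}a^{\lfloor L/2\rfloor}\,\chi_L(1,\dots,1)\,\chi_{L+1}(1,\dots,1,\zeta),
$$
*and*
$$
A_L(1)=\prod_{k=1}^L\frac{\lfloor3k/2+1\rfloor\,(3k)!\,k!}{(2k+1)!\,(2k)!}, \tag{4.3}
$$
$$
\frac{d}{da}\log A_L(a)\Big|_{a=1}=\lfloor L/2\rfloor\Big(1-\frac{5\lceil L/2\rceil+2}{2(2L+3)}\Big). \tag{4.4}
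$$

Okada [12] proved that the number of HVSASMs of size $2L+3$ is the product in (4.3), namely $1,2,6,33,286,\dots$ His theorem is needed only for this interpretation. Eq. (4.4) is the refinement conjectured in [13] and obtained in [4].

We need a known property of $\chi_n$ [14,4], whose proof we include.

**Lemma 3.** *The function $\chi_n$ is a symmetric polynomial in the $x_i=z_i+z_i^{-1}$, of degree at most $\lceil n/2\rceil-1$ in each, and*
$$
\chi_{n+2}(z_1,\dots,z_n,w,q^2w)=\chi_n(z_1,\dots,z_n)\prod_{i=1}^np(z_i,w).
$$

*Proof.* For $h\ge1$, the quotient $U_h=(z^h-z^{-h})/(z-z^{-1})$ is a monic polynomial of degree $h-1$ in $x=z+z^{-1}$. So $\chi_n$ is $\det(U_{h_j}(x_i))$ divided by the Vandermonde determinant of the $x_i$. This gives the first assertion.

Put $y_k=q^kw+q^{-k}w^{-1}$ and
$$
C(x)=z^3+z^{-3}-w^3-w^{-3}=(x-y_0)(x-y_1)(x-y_2).
$$
We have $CU_h=U_{h+3}-(w^3+w^{-3})U_h+U_{h-3}$, with $U_{-h}=-U_h$, and $h_{j+2}=h_j+3$. A unitriangular change therefore replaces the columns $U_{h_1},\dots,U_{h_{n+2}}$ with $1,x,CU_{h_1},\dots,CU_{h_n}$.

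At the points $y_0,y_2,x_1,\dots,x_n$ the resulting matrix is block triangular, with determinant $(y_2-y_0)\prod_iC(x_i)\,\det(U_{h_j}(x_i))_{i,j\le n}$. Division by the Vandermonde determinant leaves $\chi_n\prod_i(x_i-y_1)$, and $x_i-y_1=p(z_i,w)$. ∎

*Proof of (4.2).* Both sides equal 1 for $L=1$. Let $L\ge2$.

As $\tau=1$, each $e_i$ preserves the sum of components. So does $\check R_i$, whose two coefficients add up to 1. Thus $Z_L$ is symmetric in the $z_i$, by (a). By (3.7) and Lemma 3, both sides of (4.2) are polynomials in $b$ of degree less than $L$. It suffices to compare them at $b_1,\dots,b_L$, and by symmetry only at $b_L$, that is, at $\zeta=q^2z_L$.

There $\Psi_L=\Phi^{(L)}$, and the parameter $\beta(qz_L)$ in (3.6) corresponds to $\zeta'=q^3z_L=z_L$. By induction,
$$
Z_L\big|_{\zeta=q^2z_L}=\Big[\chi_{L-1}(z_1,\dots,z_{L-1})\prod_{j<L}p(z_j,z_L)\Big]\,\chi_L(z_1,\dots,z_L).
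$$
By Lemma 3, the bracket is $\chi_{L+1}(z_1,\dots,z_L,q^2z_L)$. ∎

### 4.3. Homogeneous limit

The formula for $A_L(a)$ follows from (4.1) and (4.2). What remains is a standard evaluation of characters.

Put $z_i=e^{\theta_i}$ and $N_j=\prod_{i<j}(h_j^2-h_i^2)$. Expand $\sinh$ in its Taylor series and apply the Cauchy–Binet formula. The two lowest terms come from the exponents $(1,3,\dots,2n-1)$ and $(1,3,\dots,2n-3,2n+1)$, and give
$$
\det(\sinh h_j\theta_i)=\prod_{j=1}^n\frac{h_jN_j\theta_j}{(2j-1)!}\prod_{i<j}(\theta_j^2-\theta_i^2)\,
\Big(1+\frac{\sum_jh_j^2\,\sum_i\theta_i^2}{2n(2n+1)}+O(\theta^4)\Big).
$$
Divide by the same formula with $j$ in place of $h_j$, using $j\prod_{i<j}(j^2-i^2)=(2j-1)!$. The result is
$$
\chi_n=\prod_{j=1}^n\frac{h_jN_j}{(2j-1)!}\,\Big(1+\frac{\sum_j(h_j^2-j^2)}{2n(2n+1)}\sum_i\theta_i^2+O(\theta^4)\Big). \tag{4.5}
$$

*Proof of (4.3).* The factors $h_j\pm h_i$ of $N_j$ are the integers in $(0,2h_j)$ not congruent to $h_j$ modulo 3. Write $2h_L=3L-\delta$ and $2h_{L+1}=3L+\delta$, with $\delta\in\{1,2\}$. Then $2h_LN_L$ is the product of the integers in $(0,3L)$ not congruent to $\delta$. Likewise $N_{L+1}$ is the product of those in $(0,3L]$ not congruent to $-\delta$. Hence
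$$
2h_LN_LN_{L+1}=3^{L-1}(L-1)!\,(3L)!.
$$
With $A_0=1$ and $h_{L+1}=\lfloor3L/2+1\rfloor$, Eq. (4.5) gives
$$
\frac{A_L(1)}{A_{L-1}(1)}=\frac{h_LN_L\,h_{L+1}N_{L+1}}{3^{L-1}(2L-1)!\,(2L+1)!}
=\frac{\lfloor3L/2+1\rfloor\,(3L)!\,L!}{(2L+1)!\,(2L)!}. \qquad ∎
$$

*Proof of (4.4).* If $\zeta=e^\theta$, then $\theta^2=-3(a-1)+O((a-1)^2)$. By (4.5),
$$
\frac{d}{da}\log A_L(a)\Big|_{a=1}=\lfloor L/2\rfloor-\frac{3\sum_{j=1}^{L+1}(h_j^2-j^2)}{2(L+1)(2L+3)} .
$$
The summand is $(m-1)(5m-3)$ for $j=2m-1$, and $(m-1)(5m-1)$ for $j=2m$. By induction on $L$, the numerator is $(L+1)\lfloor L/2\rfloor(5\lceil L/2\rceil+2)$. This gives (4.4) and completes the proof of Theorem 2. ∎

**Example.** The ground state listed in [4] for $L=4$ has sum $6a^2+18a+9$. At $a=1$ its value is $33$ and its logarithmic derivative is $10/11$, in agreement with (4.3) and (4.4).

## 5. Comments and conclusion

### 5.1. Comparison with the earlier argument

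The consistency of the $q$KZ system comes down to Lemma 2 and a count of roots, with no Koornwinder polynomials or Hecke algebra representation theory. The recurrence behind the sum rule holds by definition, prefactor included. There is thus no need to classify the zeroes of the components, to derive a bulk recurrence, or to normalize it. The reflection equation and the scattering matrices are never used. Theorem 2 does not even require the uniqueness statement or the bounds (3.3).

### 5.2. The shift and the two characters

The construction also explains two features of the result. Eq. (c) is not imposed in (3.7): the shift $q^3$ appears as the symmetry $z\to1/(q^3z)$ of the factor $p(z,w)$ in Lemma 2. Two consecutive characters occur in (4.2) because the removed spectral parameter $z_L$ becomes the boundary parameter of the smaller system. At each step one character is unchanged, while the other loses two variables.

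### 5.3. Individual components

As in [4], the relation to HVSASMs established here concerns the sum of the components. The interpretations of individual components and of the weight $a$ in terms of Fully Packed Loops, conjectured in [3,13], are separate questions that we have not addressed.

## References

[1] M. T. Batchelor, J. de Gier and B. Nienhuis, *The quantum symmetric XXZ chain at $\Delta=-1/2$, alternating sign matrices and plane partitions*, J. Phys. A 34 (2001), L265–L270, arXiv:cond-mat/0101385.

[2] A. V. Razumov and Yu. G. Stroganov, *Combinatorial nature of ground state vector of $O(1)$ loop model*, Theor. Math. Phys. 138 (2004), 333–337, arXiv:math/0104216.

[3] J. de Gier, *Loops, matchings and alternating-sign matrices*, Discrete Math. 298 (2005), 365–388, arXiv:math/0211285.

[4] P. Zinn-Justin, *Loop model with mixed boundary conditions, $q$KZ equation and Alternating Sign Matrices*, J. Stat. Mech. (2007), P01007, arXiv:math-ph/0610067.

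[5] P. Di Francesco and P. Zinn-Justin, *Around the Razumov–Stroganov conjecture: proof of a multi-parameter sum rule*, Electron. J. Combin. 12 (2005), R6, arXiv:math-ph/0410061.

[6] J. de Gier and P. Pyatov, *Factorised solutions of Temperley–Lieb $q$KZ equations on a segment*, arXiv:0710.5362.

[7] K. Shigechi, *Laurent polynomial solutions of the boundary quantum Knizhnik–Zamolodchikov equation*, arXiv:1412.7797.

[8] M. Kasatani, *The polynomial representation of the double affine Hecke algebra of type $(C_n^\vee,C_n)$ for specialized parameters*, preprint (2008).

[9] J. de Gier, A. Ponsaing and K. Shigechi, *Exact finite size groundstate of the $O(n=1)$ loop model with open boundaries*, arXiv:0901.2961.

[10] L. Cantini, *$q$KZ equation and ground state of the $O(1)$ loop model with open boundary conditions*, arXiv:0903.5050.

[11] R. J. Baxter, *Exactly Solved Models in Statistical Mechanics*, Academic Press, 1982.

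[12] S. Okada, *Enumeration of symmetry classes of alternating sign matrices and characters of classical groups*, J. Algebraic Combin. 23 (2006), 43–69, arXiv:math/0408234.

[13] J. de Gier and V. Rittenberg, *Refined Razumov–Stroganov conjectures for open boundaries*, J. Stat. Mech. (2004), P09009, arXiv:math-ph/0408042.

[14] P. Di Francesco, *Inhomogeneous loop models with open boundaries*, J. Phys. A 38 (2005), 6091, arXiv:math-ph/0504032.
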